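\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Approximation of H\"older and fractional Sobolev homeomorphisms]{Diffeomorphic approximation of planar H\"older and fractional Sobolev homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain and let $f\in W^{s,p}(\Omega,\R^2)$ be a homeomorphism, where $0<s<1$ and $1\le p<\infty$. We prove that $f$ is a strong limit of diffeomorphisms and of piecewise affine homeomorphisms. An $\alpha$-H\"older homeomorphism is such a limit in $C^{0,\beta}$ for every $\beta<\alpha$. We also find all pairs $(s,p)$ for which diffeomorphisms are dense in the whole space $W^{s,p}(\Omega,\R^2)$.
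\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a domain and let $f:\Omega\to\R^2$ be a homeomorphism onto its image. Mollification approximates $f$ by smooth mappings, but it may destroy injectivity. The Ball--Evans problem \cite{Ball} asks whether a Sobolev homeomorphism can nevertheless be approximated in norm by diffeomorphisms, or by piecewise affine homeomorphisms. For $W^{1,p}$ the answer is positive. This was proved in 2011 by T. Iwaniec, L. V. Kovalev and J. Onninen \cite{IKO} for $1<p<\infty$, and in 2018 by S. Hencl and A. Pratelli \cite{HP} for $p=1$. A solution in dimension three has been announced in \cite{OA1,OA2}, and there are counterexamples in higher dimensions \cite{HV,CHT}. Each of these works deals with mappings that have a weak derivative.

Much less is known when the order of smoothness is below one. In 2011, J. C. Bellido and C. Mora-Corral \cite{BMC} considered a homeomorphism $f$ of a polygonal domain such that both $f$ and $f^{-1}$ are $\alpha$-H\"older continuous. They approximated $f$ by piecewise affine homeomorphisms in $C^{0,\beta}$ for some $\beta=\beta(\alpha)<\alpha$. Their theorem leaves open whether every $\beta<\alpha$ can be reached and whether the assumption on $f^{-1}$ is needed. Invertibility in the fractional spaces $W^{s,p}$ has been studied recently in \cite{HMM}, but we know of no approximation theorem for general homeomorphisms in these spaces. In this paper we solve the planar approximation problem in both scales, for all exponents.

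Given $0<s<1$, $1\le p<\infty$, $0<\alpha<1$ and $E\subset\R^2$, put
\[
[u]_{s,p,E}^p=\int_E\int_E\frac{|u(x)-u(y)|^p}{|x-y|^{2+sp}}\,dx\,dy,
\qquad
[u]_{\alpha,E}=\sup_{x,y\in E,\ x\ne y}\frac{|u(x)-u(y)|}{|x-y|^\alpha}.
\]
The norms of $W^{s,p}(E)$ and $C^{0,\alpha}(E)$ are obtained by adding the $L^p$-norm and the supremum norm, respectively. Let $\cD(\Omega)$ consist of the restrictions to $\Omega$ of $C^\infty$-diffeomorphisms from neighborhoods of $\overline\Omega$ onto open subsets of $\R^2$.

\begin{theorem}\label{main}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, and let $0<s<1$, $1\le p<\infty$ and $0<\alpha<1$.
\begin{enumerate}
\item[(1)] For every homeomorphism $f\in W^{s,p}(\Omega,\R^2)$ there are $h_j\in\cD(\Omega)$ with $h_j\to f$ in $W^{s,p}(\Omega)$.
\item[(2)] For every homeomorphism $f\in C^{0,\alpha}(\Omega,\R^2)$ there are $h_j\in\cD(\Omega)$ with $h_j\to f$ in $C^{0,\beta}(\Omega)$ for all $\beta<\alpha$. Moreover $[h_j]_{\alpha,\Omega}\le C[f]_{\alpha,\Omega}$ with an absolute constant $C$.
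\item[(3)] The set $\cD(\Omega)$ is dense in $W^{s,p}(\Omega,\R^2)$ if and only if
\begin{equation}\label{flex}
sp<1,\qquad\text{or}\qquad sp=1\ \text{ and }\ p>2.
\end{equation}
\end{enumerate}
The approximating mappings may also be chosen to be piecewise affine homeomorphisms with finitely many pieces.
\end{theorem}

In the range where boundary values make sense, we can keep them and the image fixed, and no regularity of $\partial\Omega$ is needed. In the next statement $h-f$ is extended by zero outside $\Omega$.

\begin{theorem}\label{fixed}
Let $\Omega\subset\R^2$ be a bounded domain, $f:\Omega\to\Omega'\subset\R^2$ a homeomorphism and $\eta>0$.
\begin{enumerate}
\item[(1)] If $f\in W^{s,p}_{\rm loc}(\Omega)$ with $0<s<1$ and $1<sp<\infty$, there is a $C^\infty$-diffeomorphism $h:\Omega\to\Omega'$ with $\|h-f\|_\infty+\|h-f\|_{W^{s,p}(\R^2)}<\eta$.
\item[(2)] If $f\in C^{0,\alpha}(\Omega)$ with $0<\alpha<1$, there is a $C^\infty$-diffeomorphism $h:\Omega\to\Omega'$ with $\|h-f\|_\infty<\eta$ and $[h-f]_{\alpha,\R^2}\le C[f]_{\alpha,\Omega}$, where $C$ is absolute. If moreover $|f(x)-f(y)|=o(|x-y|^\alpha)$ as $|x-y|\to0$, uniformly on compact subsets of $\Omega$, then we can achieve $[h-f]_{\alpha,\R^2}<\eta$.
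\end{enumerate}
\end{theorem}

The proof of Theorem \ref{fixed} has parallels in the work of H. Xu \cite{Xu} on extensions of circle homeomorphisms. There, injectivity is supplied by the Rad\'o--Kneser--Choquet theorem, the derivative is estimated by the sizes of the images of dyadic arcs, and the resulting dyadic energy is compared with a double integral. We carry out the same three steps for the energy
\begin{equation}\label{dyadic}
\sum_{Q\ \rm dyadic}\big(\diam f(Q)\big)^p\,(\diam Q)^{2-sp},
\end{equation}
written as an integral. For $s=1-1/p$ and $p>2$, its comparison with the double integral is due to S. Hencl, A. Koski and J. Onninen \cite{HKO}. As in \cite{IKO}, we replace $f$ on the preimages of convex cells. The main point is to obtain a bound for the derivative of the new mapping when $f$ has no derivative at all.

The comparison with \eqref{dyadic} uses $sp>1$. For $sp\le1$ we first reduce the problem to a grid, by the homogeneous extension method of H. Brezis and P. Mironescu \cite{BM}. We then project the image of the grid onto a second grid, using the averaging trick of \cite{HKL}, and restore injectivity by inserting loops of small norm. These loops are related to the dipoles of \cite{BBM}. For $sp\le1$ we claim neither uniform convergence nor preservation of the image. Approximation of arbitrary mappings by diffeomorphisms in $L^p$ goes back to \cite{BG}.

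Section 2 collects the tools. Theorems \ref{main} and \ref{fixed} are proved in Section 3. The examples in Section 4 give the necessity of \eqref{flex} and show that $\beta=\alpha$ is impossible in Theorem \ref{main} (2).

\section{Preliminaries}

We write $A\lesssim B$ if $A\le CB$, and $A\approx B$ if also $B\lesssim A$. Unless other dependence is indicated, $C$ depends at most on $s$ and $p$. The closed disk with center $x$ and radius $t$ is $B(x,t)$, and $\mathcal L^2$ is Lebesgue measure. An embedding is an injective continuous mapping. A piecewise affine mapping is affine on each simplex of a locally finite triangulation. When $\Omega$ and $f$ are given, we set
\[
\delta(x)=\dist(x,\R^2\setminus\Omega),\qquad \osc(x,t)=\diam f(B(x,t))\quad\text{for }t<\delta(x).
\]

\subsection{Fractional norms}
The facts in this subsection are standard; see \cite{Leoni}. For $u\in W^{s,p}(\R^2)$ let $\omega_u(t)=\sup_{|z|\le t}\|u(\cdot+z)-u\|_{L^p}$. Then
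\begin{equation}\label{modulus}
\int_0^\infty\omega_u(t)^p\,\frac{dt}{t^{1+sp}}\approx[u]^p_{s,p,\R^2}.
\end{equation}
If $sp>1$ and $u$ is continuous on a segment $I$, then
\begin{equation}\label{morrey}
(\diam u(I))^p\lesssim|I|^{sp-1}\int_I\int_I\frac{|u(x)-u(y)|^p}{|x-y|^{1+sp}}\,dx\,dy.
\end{equation}
Let $U(x,t)$ be the standard mollification of $u$ at scale $t$. Then $U(\cdot,t)\to u$ in $W^{s,p}(\R^2)$ as $t\to0$. If $s=1/2$ and $p=2$, then also $DU\in L^2(\R^2\times(0,1))$.

\subsection{Piecewise affine mappings}
We shall use four known theorems.

\begin{theorem}[{\cite[Section 6]{Moise}}]\label{moise}
Let $f:\Omega\to\Omega'$ be a homeomorphism of planar domains and let $\phi:\Omega\to(0,\infty)$ be continuous. There is a piecewise affine homeomorphism $\psi:\Omega\to\Omega'$ with $|\psi-f|\le\phi$.
\end{theorem}

\begin{theorem}[\cite{IKO}]\label{iko}
Let $\Omega$ be bounded, let $1<q<\infty$ and let $g:\Omega\to\Omega'$ be a locally Lipschitz homeomorphism. There are $C^\infty$-diffeomorphisms $h_j:\Omega\to\Omega'$ with $h_j-g\in W^{1,q}_0(\Omega)$ and $h_j-g\to0$ in that space.
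\end{theorem}

Taking $q$ large and using Morrey's inequality, we may assume in Theorem \ref{iko} that the zero extensions of $h_j-g$ tend to zero in a prescribed space $C^{0,\alpha}(\R^2)\cap W^{s,p}(\R^2)$.

The next result is a discrete Rad\'o--Kneser--Choquet theorem, which extends a theorem of Tutte.

\begin{theorem}[\cite{Floater}]\label{floater}
Let $P$ be a triangulated closed polygonal disk in which no interior edge joins two boundary vertices. Let $g:P\to\R^2$ be affine on each triangle and map $\partial P$ homeomorphically onto the boundary of a convex polygon $\Delta$. Suppose that the value of $g$ at each interior vertex is a convex combination, with positive coefficients, of its values at the adjacent vertices. Then $g$ is a homeomorphism of $P$ onto $\Delta$.
\end{theorem}

\begin{theorem}[\cite{BZ}, see also \cite{Bishop}]\label{nonobtuse}
Every triangulation of a planar polygon has a subdivision in which all angles are at most $\pi/2$.
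\end{theorem}

\subsection{Square grids}\label{grids}
For $\varepsilon>0$ and $a\in[0,\varepsilon)^2$, consider the tiling of the plane by closed squares of side $\varepsilon$ with corners in $a+\varepsilon\mathbb Z^2$. Let $X$ be the union of their boundaries and $Z$ the set of their centers. Write the points of the square $Q$ with center $c$ as
\[
x=c+\xi(z-c),\qquad z\in\partial Q,\quad0\le\xi\le1.
\]
Then $\Pi(x)=z$ defines a deformation retraction $\Pi:\R^2\setminus Z\to X$. For $0<\mu<1/2$ let $\Pi_\mu(x)=c+\lambda_\mu(\xi)(z-c)$, where $\lambda_\mu$ is affine on $[0,\mu]$ and on $[\mu,1]$ and takes the values $0,1-\mu,1$ at $0,\mu,1$. Each $\Pi_\mu$ is a Lipschitz homeomorphism of the plane that preserves every square, and $\Pi_\mu\to\Pi$ locally uniformly in $\R^2\setminus Z$ as $\mu\to0$.

For $T=\Pi$ and for $T=\Pi_\mu$ we have
\begin{equation}\label{proj}
|T(x)-x|\le\varepsilon,\qquad|T(x)-T(y)|\lesssim\frac{\varepsilon\,|x-y|}{\dist(x,Z)}.
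\end{equation}
The second estimate follows from $|DT|\lesssim\varepsilon/\dist(\cdot,Z)$ when $|x-y|\le\dist(x,Z)/2$, and from the first one otherwise. We denote the mean value over $a\in[0,\varepsilon)^2$ by $\mathbb E_a$. For every fixed $x$,
\begin{equation}\label{mean}
\mathbb E_a\big(\varepsilon/\dist(x,Z)\big)^q\le C(q)\qquad\text{if }0<q<2.
\end{equation}

Let $G$ be a finite union of sides of the squares. We call these sides the edges of $G$. For a continuous mapping $v$ on $G$ we put
\[
\|v\|_G^p=\int_G|v|^p+\int_G\int_G\frac{|v(z)-v(z')|^p}{|z-z'|^{1+sp}}\,|dz|\,|dz'|.
\]

\begin{lemma}\label{average}
Let $u\in W^{s,p}(\R^2)$ be continuous with compact support.
\begin{enumerate}
\item[(1)] For fixed $G$ we have $\int_{\R^2}\|u\|^p_{x+G}\,dx\le C(G,s,p)\|u\|^p_{W^{s,p}(\R^2)}$.
\item[(2)] If $sp<2$, then $\mathbb E_a\|u\circ\Pi-u\|^p_{W^{s,p}(\R^2)}\to0$ as $\varepsilon\to0$.
\end{enumerate}
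\end{lemma}

Part (2) is a special case of a result in \cite{BM}. We include the short proof.

\begin{proof}
We have $\int|u(x+z)-u(x+z')|^p\,dx\le\omega_u(|z-z'|)^p$. Since $\omega_u$ is increasing and $G\cap B(z,t)$ has length at most $C(G)t$, (1) follows from \eqref{modulus}.

For (2), write $\Pi(x)=x+d(x-a)$, where $d$ is periodic and independent of $a$. For fixed $x$, the point $\zeta=x-a$ is uniformly distributed modulo $\varepsilon\mathbb Z^2$. Thus we may integrate first in $x$ with $\zeta$ fixed, and then average in $\zeta$. This gives $\mathbb E_a\|u\circ\Pi-u\|_{L^p}^p\le\omega_u(\varepsilon)^p$. Hence the pairs with $|x-y|>\varepsilon$ contribute at most $C\varepsilon^{-sp}\omega_u(\varepsilon)^p$ to $\mathbb E_a[u\circ\Pi-u]^p_{s,p,\R^2}$. This tends to zero by \eqref{modulus}.

On the pairs with $|x-y|\le\varepsilon$ we treat $u$ and $u\circ\Pi$ separately. The contribution of $u$ tends to zero. Let $\varrho(\zeta)$ be the distance from $\zeta$ to the centers of the grid with $a=0$. By \eqref{proj}, the mean contribution of $u\circ\Pi$ is at most
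\[
\mathbb E_\zeta\int_{\R^2}\omega_u\Big(\min\Big\{3\varepsilon,\frac{C\varepsilon|z|}{\varrho(\zeta)}\Big\}\Big)^p\frac{dz}{|z|^{2+sp}}
\lesssim\mathbb E_\zeta\Big(\frac{\varepsilon}{\varrho(\zeta)}\Big)^{sp}\int_0^\infty\omega_u(\min\{3\varepsilon,t\})^p\frac{dt}{t^{1+sp}}.
\]
This tends to zero by \eqref{mean}, \eqref{modulus} and dominated convergence.
\end{proof}

\begin{lemma}\label{graph}
Let $sp\le1$. Let $S$ be the union of finitely many squares of a grid, and $G$ the union of their boundaries.
\begin{enumerate}
\item[(1)] For continuous $v$ on $G$ we have $\|v\circ\Pi\|_{W^{s,p}(S)}\le C(G,s,p)\|v\|_G$.
\item[(2)] If $g$ is Lipschitz on $S$, then $g\circ\Pi_\mu\to g\circ\Pi$ in $W^{s,p}(S)$ as $\mu\to0$.
\item[(3)] If $v_k$ are Lipschitz on $G$, $v_k\to0$ uniformly and the derivatives $v_k'$ are bounded in $L^{3/2}(G)$, then $\|v_k\|_G\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
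Here constants may depend on $G$. In the coordinates $(\xi,z)$ the area element is a constant multiple of $\xi\,d\xi\,|dz|$. If $x,x'$ lie in the same square and $\xi'\le\xi$, then $|x-x'|\gtrsim\xi-\xi'+\xi|z-z'|$. Integration in $\xi'$ and $\xi$ therefore produces a kernel bounded by
\[
C\int_0^1\xi^2\big(\xi|z-z'|\big)^{-1-sp}\,d\xi\lesssim|z-z'|^{-1-sp}.
\]
If $x,x'$ lie in different squares, then $|x-x'|\gtrsim(1-\xi)+(1-\xi')+|z-z'|$, and the kernel is at most $C|z-z'|^{-sp}$. This proves (1).

For (2) we use dominated convergence. By \eqref{proj} a majorant for the double integral is a multiple of $\min\{1,|x-y|/\dist(x,Z)\}^p|x-y|^{-2-sp}$. Its integral in $y$ is at most $C\dist(x,Z)^{-sp}$, which is integrable over $S$.

In (3), pairs of disjoint edges contribute $o(1)$. The union of two edges that meet is a bi-Lipschitz image of an interval. There $\int|v_k(t+h)-v_k(t)|^p\,dt$ tends to zero for each $h$ and is bounded by a fixed multiple of $|h|^{\min\{p,3/2\}}$. Since $\min\{p,3/2\}>sp$, dominated convergence applies again.
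\end{proof}

\section{Proof of Theorem \ref{main}}

We first prove Theorem \ref{fixed}, which contains the H\"older case and the case $sp>1$. The first lemma is an injective version of the McShane extension theorem.

\begin{lemma}\label{rkc}
Let $\sigma:\Omega\to(0,\infty)$ be $\frac12$-Lipschitz with $\sigma<\delta$. Let $P\subset\Omega$ be a closed polygonal disk, $\Delta$ a closed triangle and $\theta:\partial P\to\partial\Delta$ a piecewise affine homeomorphism such that
\begin{equation}\label{bdry}
|\theta(x)-\theta(y)|\le L\min\Big\{1,\frac{|x-y|}{\sigma(x)}\Big\}\qquad\text{for all }x,y\in\partial P.
\end{equation}
Then $\theta$ extends to a piecewise affine homeomorphism $g:P\to\Delta$ with $|Dg|\le CL/\sigma$, where $C$ is absolute.
\end{lemma}

\begin{proof}
Let $d_\sigma$ be the length metric on $\Omega$ with density $1/\sigma$. On $B(x,\sigma(x))$ we have $\sigma\le\frac32\sigma(x)$, so $d_\sigma(x,y)\ge\frac23\min\{1,|x-y|/\sigma(x)\}$. By \eqref{bdry} and McShane's theorem, applied to each coordinate, $\theta$ has an extension $u:\Omega\to\R^2$ that is $3L$-Lipschitz for $d_\sigma$.

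Triangulate $P$ so that $\theta$ is affine on the boundary edges, subdivide barycentrically, and apply Theorem \ref{nonobtuse}. An interior edge issues from every corner of $P$, so no triangle has two boundary edges. Now split each triangle into four similar ones by the midpoints of its sides. After this, no interior edge joins two boundary vertices. Repeat the splitting until $\sigma$ varies by at most a factor $2$ on each triangle.

Let $N$ be the number of edges and choose $q\ge1$ with $2^q\ge N$. For an edge $e=[v,v']$ and a mapping $g$ that is affine on the triangles, put
\[
\ell_e=L\int_e\frac{|dx|}{\sigma(x)},\qquad t_e(g)=\frac{|g(v)-g(v')|}{\ell_e}.
\]
Let $g$ minimize $\sum_e(1+t_e(g)^2)^q$ among such mappings with boundary values $\theta$. Comparison with the interpolant of $u$ shows that the minimum is at most $10^qN\le20^q$. Hence $t_e(g)\le5$ for every $e$. The largest angle of each triangle lies in $[\pi/3,\pi/2]$, so the difference quotients along its two sides control $Dg$. This gives $|Dg|\le CL/\sigma$.

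At an interior vertex $v$ the Euler--Lagrange equation reads
\[
\sum_{e=[v,v']}\ell_e^{-2}\big(1+t_e(g)^2\big)^{q-1}\big(g(v)-g(v')\big)=0.
\]
All coefficients are positive, so $g$ is a homeomorphism by Theorem \ref{floater}.
\end{proof}

The next lemma is our substitute for mollification. The size $r$ of the error is chosen first, in the target. The corresponding scale $\tau$ in the domain is then dictated by $f$.

\begin{lemma}\label{smooth}
Let $\Omega$ be bounded, $f:\Omega\to\Omega'$ a homeomorphism and $\phi:\Omega\to(0,\infty)$ continuous. There are a piecewise affine homeomorphism $g:\Omega\to\Omega'$ and continuous functions $r,\tau$ with $0<r\le\phi$ and $0<\tau\le\delta/10$ such that, for all $x,y\in\Omega$,
\begin{equation}\label{sm1}
|g(x)-f(x)|\lesssim r(x)\lesssim\osc(x,2\tau(x)),\qquad|r(x)-r(y)|\le|f(x)-f(y)|,
\end{equation}
and, whenever $|x-y|\le\tau(x)/2$,
\begin{equation}\label{sm2}
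|f(x)-f(y)|\le r(x),\qquad|g(x)-g(y)|\lesssim\frac{r(x)}{\tau(x)}|x-y|.
\end{equation}
All constants are absolute.
\end{lemma}

\begin{proof}
\textit{Step 1: a triangulation of the target.}
Every positive continuous function on $\Omega'$ has a positive $\frac1{100}$-Lipschitz minorant. Hence there is a $\frac1{100}$-Lipschitz function $R:\Omega'\to(0,1]$ with $R\le\frac1{100}\dist(\cdot,\partial\Omega')$ such that $r=R\circ f$ satisfies
\begin{equation}\label{rsmall}
r\le\phi,\qquad r(x)\le\big|f\big(x+(\delta(x)/10,0)\big)-f(x)\big|.
\end{equation}
Consider the maximal closed dyadic squares $Q\subset\Omega'$ with $\diam Q\le\min_QR$. They tile $\Omega'$, and $R/3\le\diam Q\le R$ on $Q$. In particular the sides of two touching squares differ by at most a factor $2$. Join the center of each $Q$ to all corners of the tiling that lie on $\partial Q$. We obtain a locally finite triangulation of $\Omega'$ whose angles are bounded below and whose edges have length comparable to $R$.

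There is thus an absolute constant $\kappa\in(0,1/10)$ with the following two properties. For an edge $e$, let $D_e$ be the closed square of side $2\kappa|e|$ that is centered at the midpoint of $e$ and has two sides parallel to $e$.
\begin{enumerate}
\item[(T1)] The squares $D_e$ are pairwise disjoint, and $D_e$ meets no edge other than $e$.
\item[(T2)] Let $e,e'$ be two sides of a triangle. If $z\in e$, $z'\in e'$ and $|z-z'|\le\kappa|e|$, then $z$ and $z'$ lie in the quarters of $e$ and $e'$ adjacent to the common vertex.
\end{enumerate}

\textit{Step 2: the scale in the domain.}
Let $\kappa_0\ll\kappa$ be an absolute constant, and define
\[
\tau(x)=\inf\big\{\max\{|x-a|,|x-b|\}:\ a,b\in\Omega,\ |f(a)-f(b)|\ge\kappa_0r(a)\big\}.
\]
This function is $1$-Lipschitz and positive, and $\tau\le\delta/10$ by \eqref{rsmall}. By definition,
\begin{equation}\label{tau}
|f(x)-f(y)|<\kappa_0r(x)\qquad\text{if }|x-y|<\tau(x).
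\end{equation}
There is also a point $a\in B(x,2\tau(x))$ with
\[
\osc(x,2\tau(x))\ge\kappa_0r(a)\ge\kappa_0\big(r(x)-\osc(x,2\tau(x))\big).
\]
So all the claims that do not involve $g$ hold.

Put $\sigma=\tau/2$. By Theorem \ref{moise} there is a piecewise affine homeomorphism $\psi:\Omega\to\Omega'$ with $|\psi-f|\le\kappa_0r$. From \eqref{tau} we get an absolute $C_0$ such that
\begin{equation}\label{coarse}
|\psi(x)-\psi(y)|\le C_0\kappa_0|e|\qquad\text{if }\psi(x)\in e\cup D_e\text{ and }|x-y|\le\sigma(x).
\end{equation}
We take $\kappa_0$ so small that $C_0\kappa_0|e'|\le\kappa|e|/10$ whenever $e,e'$ are sides, possibly equal, of one triangle.

\textit{Step 3: straightening the edges.}
Parametrize an edge $e$ affinely by $e(t)$, $0\le t\le1$, and let $\gamma(t)=\psi^{-1}(e(t))$. Put $A=\gamma([0,1/2])$. The quantity
\[
\min\{|a-b|/\sigma(a):\ a\in A,\ b\in\gamma([t,1])\}
\]
is continuous in $t$. It vanishes at $t=1/2$, and by \eqref{coarse} it exceeds $1$ at $t=1$. Fix $t$ for which it equals $1$, and put $B=\gamma([t,1])$. Let $a=\gamma(t_1)\in A$ and $b=\gamma(t_2)\in B$ realize the minimum, so that $|a-b|=\sigma(a)$. Then $t_1\le1/2<t_2$. By \eqref{coarse}, the set $\psi([a,b])$ lies within $\kappa|e|/10$ of $e(t_1)$. Hence $t_2-t_1\le\kappa/10$, and $\psi([a,b])$ lies in the interior of $D_e$.

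We claim that for $y\in[a,b]$,
\begin{equation}\label{bridge}
|y-b|\le|x-y|\quad\text{if }x\in B,\qquad|y-a|\le3|x-y|\quad\text{if }x\in A.
\end{equation}
The first inequality follows from $|x-a|\ge\sigma(a)=|a-y|+|y-b|$. For the second we have
\[
|x-y|\ge|x-b|-|y-b|\ge\sigma(x)-\sigma(a)+|y-a|\ge\tfrac12|y-a|-\tfrac12|x-y|.
\]
In particular
\[
\gamma_e=\gamma([0,t_1])\cup[a,b]\cup\gamma([t_2,1])
\]
is a simple polygonal arc. Define $\theta:\gamma_e\to e$ to be $e(0)$ on the first piece, $e(1)$ on the last piece, and affine on $[a,b]$.

The arcs $\gamma_e$ and $\psi^{-1}(e)$ agree outside the interior of the closed Jordan domain $\psi^{-1}(D_e)$, and each meets this domain in a crosscut. By the Schoenflies theorem, a homeomorphism of $\psi^{-1}(D_e)$ fixing its boundary takes the old crosscut to the new one. By (T1) these homeomorphisms combine to a homeomorphism of $\Omega$. For each triangle $\Delta$ it takes $\psi^{-1}(\Delta)$ to a polygonal disk $P_\Delta$ bounded by three arcs $\gamma_e$. Thus the $P_\Delta$ form a locally finite tiling of $\Omega$ with the same incidences as the triangles. Moreover $\psi(P_\Delta)$ lies in the union of $\Delta$ and its three neighbors.

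\textit{Step 4: filling the triangles.}
We check that $\theta$ satisfies \eqref{bdry} on $\partial P_\Delta$ with $L\lesssim\diam\Delta$. It is enough to consider $|x-y|\le\sigma(x)/2$.

Suppose that $x,y$ lie on the same arc $\gamma_e$. Since $|x-y|<\min\{\sigma(x),\sigma(y)\}$, it is impossible that one of them is in $A$ and the other in $B$. So either $\theta(x)=\theta(y)$, or one of the points lies on $[a,b]$. In the latter case $\sigma(x)\approx\sigma(a)=|a-b|$, and \eqref{bridge} gives $|\theta(x)-\theta(y)|\le3|e|\,|x-y|/|a-b|$.

Suppose that $x\in\gamma_e$ and $y\in\gamma_{e'}$ with $e\ne e'$. Let $z=e(t_1)$ if $x\in[a,b]$, and $z=\psi(x)$ otherwise. Define $z'\in e'$ from $y$ in the same way. By \eqref{coarse} we have $|z-z'|\le3\kappa|e|/10$. By (T2), $x$ and $y$ lie on the end pieces adjacent to the common vertex. Hence $\theta(x)=\theta(y)$.

The mapping $\theta$ is monotone on $\gamma_e$ but not injective. Choose a piecewise affine homeomorphism $\theta_e:\gamma_e\to e$ with the same values at the endpoints, and replace $\theta$ on $\gamma_e$ by $(1-\eta_e)\theta+\eta_e\theta_e$, where $0<\eta_e<1$. The new mapping is a homeomorphism on each $\gamma_e$. The difference $\theta_e-\theta$, extended by zero, is Lipschitz on the boundaries of the two adjacent disks. Hence \eqref{bdry} persists with $2L$ in place of $L$ if each $\eta_e$ is small enough.

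Lemma \ref{rkc} now gives homeomorphisms $P_\Delta\to\Delta$, which fit together to a piecewise affine homeomorphism $g:\Omega\to\Omega'$. On $P_\Delta$ we have $r\approx\diam\Delta$. Therefore $|g-f|\lesssim r$ and $|Dg|\lesssim r/\tau$. Both $r$ and $\tau$ vary by a bounded factor on $B(x,\tau(x)/2)$, and \eqref{sm2} follows.
\end{proof}

We next show that the integral form of the energy \eqref{dyadic} is locally finite.

\begin{lemma}\label{energy}
Let $\Omega$ be bounded, let $sp>1$ and let $f\in W^{s,p}_{\rm loc}(\Omega,\R^2)$ be a homeomorphism. For every compact $K\subset\Omega$,
\[
\int_K\int_0^{\delta(x)/2}\osc(x,t)^p\,\frac{dt}{t^{1+sp}}\,dx<\infty.
\]
\end{lemma}

\begin{proof}
Only small $t$ matter. Let $u\in W^{s,p}(\R^2)$ agree with $f$ near $K$, and fix $s'\in(1/p,s)$. For $t<\lambda<2t$ the square $Q=x+[-\lambda,\lambda]^2$ contains $B(x,t)$. Since $f$ is open, $\osc(x,t)\le\diam f(Q)=\diam f(\partial Q)$. Apply \eqref{morrey} with exponent $s'$ to the four sides and average over $\lambda$. With the coordinate vectors $\mathbf e_1,\mathbf e_2$ we obtain
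\[
\osc(x,t)^p\lesssim t^{s'p-2}\sum_{i=1}^2\int_{B(x,3t)}\int_{-4t}^{4t}\frac{|u(z+h\mathbf e_i)-u(z)|^p}{|h|^{1+s'p}}\,dh\,dz.
\]
Consequently
\[
\int_K\osc(x,t)^p\,dx\lesssim t^{s'p}\int_0^{4t}\omega_u(h)^p\frac{dh}{h^{1+s'p}}.
\]
Multiply by $t^{-1-sp}$ and integrate. Since $s'<s$, the claim follows from Fubini's theorem and \eqref{modulus}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{fixed}]
By Theorem \ref{iko} it suffices to find a piecewise affine homeomorphism with the required properties. Since $\eta$ may be decreased, errors that are bounded by a fixed multiple of $\eta$ are harmless. Let $g$ be given by Lemma \ref{smooth}, with a function $\phi\le\eta\min\{1,\delta\}$ to be specified. Put $w=g-f$ in $\Omega$ and $w=0$ elsewhere. Then $|w|\lesssim\eta\min\{1,\delta\}$.

Consider pairs $x,y\in\R^2$ with $\delta(y)\le\delta(x)$. Those with $|x-y|>\delta(x)/8$ contribute at most $C\eta$ to $[w]_{\alpha,\R^2}$. Their contribution to $[w]^p_{s,p,\R^2}$ is at most
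\[
C\int_\Omega|w|^p\delta^{-sp}\lesssim\eta^p\mathcal L^2(\Omega).
\]
For the other pairs, let $t=|x-y|\le\delta(x)/8$ and put
\[
m(x,t)=\min\Big\{\osc(x,t),\ \max_{B(x,\delta(x)/8)}\phi\Big\}.
\]
By \eqref{sm1} and \eqref{sm2},
\begin{equation}\label{diff}
|w(x)-w(y)|\lesssim
\begin{cases}
m(x,4t)&\text{if }t\ge\tau(x)/2,\\[1mm]
m(x,t)+\dfrac{t}{\tau(x)}\,m(x,2\tau(x))&\text{if }t<\tau(x)/2.
\end{cases}
\end{equation}
Let $K_1,K_2,\dots$ be the Whitney squares of $\Omega$ and $K_i^*=\bigcup_{x\in K_i}B(x,\delta(x)/8)$. The family $\{K_i^*\}$ is locally finite in $\Omega$. So for any numbers $\lambda_i>0$ we may require $\phi\le\lambda_i$ on $K_i^*$. Then $m(x,t)\le\min\{\osc(x,t),\lambda_i\}$ for $x\in K_i$.

We prove (1). Since $s<1$, we have, with $\tau=\tau(x)$,
\[
\int_0^{\tau/2}\Big(\frac t\tau\,m(x,2\tau)\Big)^p\frac{dt}{t^{1+sp}}\lesssim\frac{m(x,2\tau)^p}{\tau^{sp}}\lesssim\int_{2\tau}^{4\tau}m(x,t)^p\frac{dt}{t^{1+sp}}.
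\]
Hence \eqref{diff} gives
\[
\int_\Omega\int_{B(x,\delta(x)/8)}\frac{|w(x)-w(y)|^p}{|x-y|^{2+sp}}\,dy\,dx
\lesssim\sum_i\int_{K_i}\int_0^{\delta(x)/2}\min\{\osc(x,t),\lambda_i\}^p\frac{dt}{t^{1+sp}}\,dx.
\]
By Lemma \ref{energy} and dominated convergence, we can choose $\lambda_i$ so that the $i$-th term is below $2^{-i}\eta^p$. This proves (1).

For (2), \eqref{diff} gives, for $x\in K_i$,
\[
\frac{|w(x)-w(y)|}{|x-y|^\alpha}\lesssim\sup_{0<t\le\delta(x)/2}\frac{\min\{\osc(x,t),\lambda_i\}}{t^\alpha},
\]
with an absolute constant. The right-hand side is at most $2[f]_{\alpha,\Omega}$. Under the additional assumption in (2), it is at most $\eta$ on $K_i$ when $\lambda_i$ is small.
\end{proof}

We turn to the case $sp\le1$. Until the end of Lemma \ref{area} we fix a connected finite union $S$ of squares of a grid, and we let $G$ be the union of their boundaries, with oriented edges. Let $\cA$ be the set of continuous mappings $G\to\R^2$ that are limits, in $\|\cdot\|_G$, of restrictions of Lipschitz embeddings $S\to\R^2$.

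We also use a second grid, of side $\rho$, in the target. Its objects from Subsection \ref{grids} are denoted by $X',Z',\Pi',\Pi'_\mu$, its translation parameter by $b$, and we put $Y=\R^2\setminus Z'$.

\begin{definition}
Let $u:G\to\R^2$ be Lipschitz. On each edge $e$, identified with $[0,1]$, write $u=\gamma_e\circ\beta_e$, where $\beta_e$ is the arc length function and $\gamma_e$ is the arc length parametrization. We write $u\sim v$ if $u$ and $v$ have the same paths $\gamma_e$. We call $u$ {\bf polygonal} if $u(G)\subset X'$ and every $\gamma_e$ is piecewise affine.

Let $\nu$ be a polygonal path in $X'$ and $\bar\nu$ its reverse. A {\bf backtrack} is a loop $\nu\bar\nu$. A {\bf lasso} is a loop $\nu q\bar\nu$, where $q$ starts at a corner of a square of the target grid and runs once around that square, in either direction.
\end{definition}

If $F:G\to Y$ is piecewise affine, then $\Pi'\circ F$ is polygonal. Apply this to fine interpolants of a Lipschitz mapping $u:G\to X'$. By Lemma \ref{graph} (3) we obtain the following fact.
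\begin{enumerate}
\item[(P)] Every Lipschitz mapping $u:G\to X'$ is a limit in $\|\cdot\|_G$ of polygonal mappings that are homotopic to $u$ in $Y$.
\end{enumerate}

\begin{lemma}\label{insert}
Let $sp\le1$, let $u$ be polygonal and let $\eta>0$.
\begin{enumerate}
\item[(1)] If $v$ arises from $u$ by inserting a backtrack into one of the paths $\gamma_e$, there is $\tilde v\sim v$ with $\|\tilde v-u\|_G\le\eta$.
\item[(2)] If $v$ arises from $u$ by inserting a total of $N$ lassos at the initial points of the paths $\gamma_e$, there is $\tilde v\sim v$ with $\|\tilde v-u\|_G\le\eta+C(p)(N\rho^p)^{1/p}$. For $sp<1$ the last term can be omitted.
\end{enumerate}
\end{lemma}

\begin{proof}
Change $\beta_e$ slightly in the supremum norm, keeping its Lipschitz constant bounded, so that the mapping rests at the point of insertion $y$ during an open parameter interval. By Lemma \ref{graph} (3) the cost of this change is arbitrarily small. We center the coordinate $t$ at a point of this interval.

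For $k\ge1$ and small $\lambda>0$ consider
\[
\zeta(t)=\min\Big\{1,\max\Big\{0,\frac1k\log\frac\lambda{|t|}\Big\}\Big\}.
\]
For $sp=1$, the substitution $|t|=\lambda e^{x}$ gives
\[
\int_\R\int_\R\frac{|\zeta(t)-\zeta(t')|^p}{|t-t'|^2}\,dt\,dt'\lesssim\int_0^\infty\frac{k^{1-p}h^p}{\sinh^2(h/2)}\,dh\lesssim k^{1-p},
\]
since $p>1$. For $sp<1$ the corresponding integral equals $C(k,s,p)\lambda^{1-sp}$. The remaining terms in $\|\zeta\|_G^p$ tend to zero with $\lambda$. Thus $\|\zeta\|_G$ can be made arbitrarily small. If $\nu:[0,1]\to X'$ starts at $y$ and has constant speed, then $\nu\circ\zeta$ parametrizes $\nu\bar\nu$, and $\|\nu\circ\zeta-y\|_G\le{\rm Lip}(\nu)\|\zeta\|_G$. This proves (1).

For a lasso we add, on the interval where $\zeta=1$, a function $\rho\,w_0(t/\lambda')$. Here $w_0$ is one of eight fixed compactly supported Lipschitz functions, each running once around a unit square with a corner at the origin. By scaling, the upper limit of $\|\rho\,w_0(\cdot/\lambda')\|_G^p$ as $\lambda'\to0$ is at most $C(p)\rho^p$ if $sp=1$, and it is zero if $sp<1$.

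We insert the $N$ lassos in this way by adding functions $w_1,\dots,w_N$ with disjoint supports. For any $z,z'$ at most two of the differences $w_i(z)-w_i(z')$ are nonzero. Hence $\|\sum_iw_i\|_G^p\le2^{p-1}\sum_i\|w_i\|^p_G$, and (2) follows.
\end{proof}

The next lemma says that, for mappings into the target grid, having the homotopy class of an embedding is enough for membership in $\cA$.

\begin{lemma}\label{realize}
Let $sp\le1$ and let $f_0$ be an embedding of a neighborhood of $S$ into $\R^2$ with $f_0(G)\subset Y$. If a Lipschitz mapping $u:G\to X'$ is homotopic to $f_0|_G$ in $Y$, then $u\in\cA$.
\end{lemma}

\begin{proof}
We first show that, for Lipschitz mappings,
\begin{equation}\label{repar}
v\in\cA\ \text{ and }\ \tilde v\sim v\qquad\Longrightarrow\qquad\tilde v\in\cA.
\end{equation}
On an edge write $v=\gamma\circ\beta$ and $\tilde v=\gamma\circ\tilde\beta$. Put $\beta_k(t)=\beta(t)+t/k$, $\tilde\beta_k(t)=\tilde\beta(t)+t/k$ and $\theta_k=\beta_k^{-1}\circ\tilde\beta_k$. Doing this on every edge, we get a bi-Lipschitz homeomorphism $\theta_k$ of $G$. It extends to $S$ by coning in each square, so $v\circ\theta_k\in\cA$. Moreover $\beta\circ\theta_k=\tilde\beta_k-\theta_k/k$, and $\beta\circ\beta_k^{-1}$ is $1$-Lipschitz. Hence $v\circ\theta_k\to\tilde v$ uniformly with bounded Lipschitz constants. Now \eqref{repar} follows from Lemma \ref{graph} (3).

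By (P) we may assume that $u$ is polygonal. By Theorem \ref{moise} we may replace $f_0$ by a piecewise affine embedding $\psi$ of $S$. Let $H$ be a homotopy in $Y$ from $\psi|_G$ to $u$. Choose a finite set $M\subset G$ containing the vertices such that, on each segment $I$ between consecutive points of $M$, the mapping $u$ is constant or runs monotonically along a segment.

For $m\in M$ choose $y_m\in(\Pi')^{-1}(u(m))$, so that these points are distinct and lie outside $\psi(M)$. Let $c_m$ be the path $H(m,\cdot)$ followed by the segment from $u(m)$ to $y_m$. This segment lies in a fiber of $\Pi'$.

We now push the marked points $\psi(m)$ to $y_m$, one at a time. For each $m$ we use a polygonal path that is homotopic to $c_m$ in $Y$ with fixed endpoints and avoids the current positions of the other marked points. The push is a finite composition of conical homeomorphisms, each supported in a small square that contains no point of $Z'$ and no other marked point. The result is a piecewise affine homeomorphism $\chi$ of $\R^2$. It is the end of an isotopy that starts at the identity, fixes $Z'$, and moves each $\psi(m)$ along a path homotopic to $c_m$.

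Put $v=\Pi'\circ\chi\circ\psi|_G$. This mapping is polygonal. The embeddings $\Pi'_\mu\circ\chi\circ\psi$ converge to it uniformly on $G$, with Lipschitz constants on $G$ that are bounded by \eqref{proj}. Hence $v\in\cA$.

Let $I=[m,m']$ be one of the above segments. The path $\chi\circ\psi|_I$ is homotopic in $Y$, with fixed endpoints, to $\bar c_m\,(\psi|_I)\,c_{m'}$. Applying $\Pi'$, we see that $v|_I$ and $u|_I$ are homotopic in $X'$ with fixed endpoints. Subdivide $X'$ at the endpoints and turning points of these two paths, so that both become edge paths. In a graph, homotopic edge paths have the same reduced form, and $u|_I$ is already reduced. Thus $v|_I$ arises from $u|_I$ by finitely many successive insertions of backtracks.

By repeated use of Lemma \ref{insert} (1), there are mappings $\tilde v\sim v$ arbitrarily close to $u$. They belong to $\cA$ by \eqref{repar}, and therefore so does $u$.
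\end{proof}

If the homotopy class is wrong, we correct it by lassos. Their number is controlled by an area.

\begin{lemma}\label{area}
Let $f_0$ be an embedding of a neighborhood of $S$ into $\R^2$ with $\mathcal L^2(f_0(G))=0$. Let $H:G\times[0,T]\to\R^2$ be continuous, with $H(\cdot,0)=f_0$, and smooth on $e\times(0,T]$ for each edge $e$. Put $F=H(\cdot,T)$ and assume that
\[
A=\sum_e\int_{e\times(0,T)}|\det DH|<\infty.
\]
If \eqref{flex} holds, then $F\in\cA$. If $s=1/2$ and $p=2$, then the distance from $F$ to $\cA$ is at most $CA^{1/2}$, where $C$ is absolute.
\end{lemma}

\begin{proof}
Fix $\rho$. The images of the boundaries of the rectangles $e\times[0,T]$ have measure zero, and so has the set of critical values of $H$. For almost every $b$, the set $Z'$ misses all of these. Then $H^{-1}(Z')$ consists of a finite number $N$ of interior points of the rectangles, and $H$ is a local diffeomorphism at each of them. The area formula gives $\mathbb E_bN=A/\rho^2$. By \eqref{proj} and \eqref{mean},
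\[
\mathbb E_b\int_G|(\Pi'\circ F)'|^{3/2}\lesssim\int_G|F'|^{3/2}.
\]
By Chebyshev's inequality we can choose $b=b(\rho)$ such that $N\le3A/\rho^2$ and $(\Pi'\circ F)'$ is bounded in $L^{3/2}(G)$ independently of $\rho$. By Lemma \ref{graph} (3) and (P), there are polygonal mappings $u_\rho$, homotopic to $F$ in $Y$, with $\|u_\rho-F\|_G\to0$ as $\rho\to0$.

Join $u_\rho$ to $F$ in $Y$, and continue to $f_0|_G$ along $H$. This homotopy meets $Z'$ at $N$ points, say $N_e$ of them in the rectangle over $e$. In the rectangle with these points removed, the boundary loop is a product of $N_e$ conjugates of small circles around them. The image of each small circle winds once around a single point of $Z'$. Since $Y$ retracts by deformation onto $X'$, the image of each factor is homotopic to a lasso. Hence $u_\rho|_e$, preceded by $N_e$ suitable lassos, is homotopic in $Y$ with fixed endpoints to the image of the other three sides of the rectangle.

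After inserting these lassos on every edge, we obtain a polygonal mapping that is homotopic to $f_0|_G$ in $Y$. By Lemma \ref{insert} (2) and Lemma \ref{realize}, the distance from $u_\rho$ to $\cA$ is zero if $sp<1$, and it is at most $C(p)(A\rho^{p-2})^{1/p}$ if $sp=1$. We finish by letting $\rho\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Since $\Omega$ is a bounded Lipschitz domain, there is a smooth compactly supported vector field whose flow $\Psi_t$ satisfies $\Psi_t(\overline\Omega)\subset\Omega$ for small $t>0$. The mapping $f\circ\Psi_t$ is a homeomorphism of the same class as $f$ on the neighborhood $\Psi_t^{-1}(\Omega)$ of $\overline\Omega$. Composition with $\Psi_t$ is uniformly bounded on $W^{s,p}(\Omega)$, and $C^\infty(\overline\Omega)$ is dense in this space. Hence $f\circ\Psi_t\to f$ in $W^{s,p}(\Omega)$. In the H\"older case $f\circ\Psi_t\to f$ uniformly, and the H\"older constant at most doubles. We may therefore assume that $f$ is defined, with the stated properties, on a neighborhood of $\overline\Omega$.

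Now (1) for $sp>1$ follows from Theorem \ref{fixed} (1). Part (2) follows from Theorem \ref{fixed} (2) and the inequality
\[
[w]_{\beta,\Omega}\le(2\|w\|_\infty)^{1-\beta/\alpha}[w]_{\alpha,\Omega}^{\beta/\alpha}.
\]

Let $sp\le1$. To prove (1) and the density statement in (3), it suffices to approximate a continuous compactly supported $f\in W^{s,p}(\R^2,\R^2)$ in each of the following cases:
\begin{enumerate}
\item[(a)] \eqref{flex} holds and $f$ is smooth;
\item[(b)] $s=1/2$, $p=2$ and $f$ is injective on a neighborhood $\Omega_1$ of $\overline\Omega$;
\item[(c)] $sp=1$, $1<p<2$ and $f$ is injective on a neighborhood $\Omega_1$ of $\overline\Omega$.
\end{enumerate}
Let $U(x,t)$ be the mollification of $f$. Choose $t_k\to0$ such that $f_k=U(\cdot,t_k)$ satisfies $\sum_k\|f_k-f\|^p_{W^{s,p}(\R^2)}<\infty$. For a grid with parameters $\varepsilon$ and $a$, let $S$ be the union of the squares that meet $\overline\Omega$, and $G$ the union of their boundaries. Then $\overline\Omega$ lies in the interior of $S$. In cases (b) and (c) we take $\varepsilon$ so small that $S\subset\Omega_1$.

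For almost every $a$ the following statements hold. By Lemma \ref{average} (1), $\|f\|_G<\infty$ and $\|f_k-f\|_G\to0$. In case (b), $DU\in L^2(G\times(0,1))$ by Fubini's theorem. In cases (b) and (c), $\mathcal L^2(f(G))=0$, because the parts in $\Omega_1$ of distinct parallel lines have disjoint images. Given $\eta>0$, Lemma \ref{average} (2) allows us to fix $\varepsilon$ and $a$ with these properties and with
\begin{equation}\label{first}
\|f\circ\Pi-f\|_{W^{s,p}(\R^2)}<\eta.
\end{equation}
We claim that $f|_G\in\cA$.

\textsf{Case (a).} Apply Lemma \ref{area} with $f_0(x)=x$ and $H(x,t)=(1-t)x+tf(x)$, $0\le t\le1$.

\textsf{Case (b).} Apply Lemma \ref{area} with $f_0=f$ and $H=U$ on $G\times[0,t_k]$. The area $A$ is at most $\int_{G\times(0,t_k)}|DU|^2$, which tends to zero. So the distance from $f_k$ to $\cA$ tends to zero, and $f|_G\in\cA$.

\textsf{Case (c).} Put $w=\Pi'\circ f-f$ on $G$. Since $p<2$, \eqref{proj} and \eqref{mean} give
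\[
|w|\le\rho,\qquad\mathbb E_b|w(z)-w(z')|^p\lesssim\min\{\rho,|f(z)-f(z')|\}^p.
\]
By dominated convergence, $\mathbb E_b\|w\|_G^p\to0$ as $\rho\to0$. Thus there are target grids with $f(G)\subset Y$ for which $\|w\|_G$ is arbitrarily small. It remains to show that $\Pi'\circ f\in\cA$ for such a grid. For large $k$ the Lipschitz mapping $\Pi'\circ f_k:G\to X'$ is homotopic to $f|_G$ in $Y$, so it lies in $\cA$ by Lemma \ref{realize}. The retraction $\Pi'$ is Lipschitz near $f(G)$, and $f_k\to f$ both uniformly and in $\|\cdot\|_G$. Hence the difference quotients of $\Pi'\circ f_k$ converge pointwise and are dominated by an $L^p$-convergent sequence. It follows that $\|\Pi'\circ f_k-\Pi'\circ f\|_G\to0$, and the claim is proved.

By the claim and Lemma \ref{graph} (1), there is a Lipschitz embedding $g:S\to\R^2$ with $\|g\circ\Pi-f\circ\Pi\|_{W^{s,p}(S)}<\eta$. By Lemma \ref{graph} (2) and \eqref{first}, for small $\mu$ the Lipschitz embedding $g\circ\Pi_\mu$ of $S$ is within $3\eta$ of $f$ in $W^{s,p}(\Omega)$. Theorem \ref{iko}, applied on a connected neighborhood of $\overline\Omega$ in $S$, gives an element of $\cD(\Omega)$ within $4\eta$ of $f$. This proves (1) and the sufficiency of \eqref{flex} in (3). The necessity is Example \ref{fold} below.

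Finally, each $h\in\cD(\Omega)$ is bi-Lipschitz on a compact neighborhood of $\overline\Omega$. Its interpolants on fine regular triangulations converge to it in the Lipschitz norm on $\overline\Omega$, so they are eventually injective there. This gives the last assertion of the theorem.
\end{proof}

\section{Examples}

The first example completes the proof of Theorem \ref{main} (3). It also shows that the injectivity of $f$ is needed in cases (b) and (c) above.

\begin{example}\label{fold}
Let $0\in\Omega$ and $F(x_1,x_2)=(|x_1|,x_2)$. If $sp>1$, or if $sp=1$ and $p\le2$, then $F$ is not in the closure of $\cD(\Omega)$ in $W^{s,p}(\Omega)$.
\end{example}

\begin{proof}
Suppose that $h_j\in\cD(\Omega)$ and $h_j\to F$. Choose closed squares $Q^\pm\subset\Omega\cap\{\pm x_1>0\}$. Apply Lemma \ref{average} (1) to $h_j-F$ multiplied by a cutoff function. After translating the squares slightly and passing to a subsequence, we have $\|h_j-F\|_{\partial Q^\pm}\to0$.

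If $sp>1$, the convergence on $\partial Q^\pm$ is uniform by \eqref{morrey}. So for large $j$ the curve $h_j(\partial Q^\pm)$ has winding number $\pm1$ about the center of $F(Q^\pm)$.

If $sp=1$ and $p\le2$, the Sobolev embedding gives convergence in $W^{1/2,2}(\partial Q^\pm)$. The signed area $\oint h^1\,dh^2$ is continuous in this norm, as one sees from Fourier series. Therefore
\[
\int_{Q^\pm}\det Dh_j\to\pm\mathcal L^2(Q^\pm).
\]
In both cases $\det Dh_j$ takes both signs for large $j$. This is impossible, since $\Omega$ is connected.
\end{proof}

The second example shows that the range $\beta<\alpha$ in Theorem \ref{main} (2) is optimal.

\begin{example}
Let $\Omega$ be the unit disk and $0<\alpha<1$. The homeomorphism $f(x)=|x|^{\alpha-1}x$ belongs to $C^{0,\alpha}(\Omega)$ and has a Lipschitz inverse, but $[h-f]_{\alpha,\Omega}\ge1$ for every smooth or piecewise affine $h$.
\end{example}

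\begin{proof}
The regularity of $f$ and $f^{-1}$ follows by direct computation. Since $h$ is Lipschitz near the origin, there is $L$ such that for small $|x|$
\[
\frac{|(h-f)(x)-(h-f)(0)|}{|x|^\alpha}\ge1-L|x|^{1-\alpha}.
\]
Let $x\to0$.
\end{proof}

The same argument shows that the additional assumption in Theorem \ref{fixed} (2) is necessary for approximation in the norm of $C^{0,\alpha}$.

\end{document}
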